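\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\pp}{{\mathfrak p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{notationassumption}[theorem]{Notation and Assumptions}

\begin{document}

\title{A Short Diophantine Descent in Totally Real Infinite Extensions of $\Q$}
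\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shlapentokh proved that $\Z$ is Diophantine over the ring of integers of a totally real algebraic field whenever some finite extension of the field carries an elliptic curve with an infinite, finitely generated group of points. We give a short proof, in which one divisibility by $x^2+2$ replaces all the bound equations. The method also applies to extensions of degree 2 and to small and big rings.
\end{abstract}

\maketitle

\section{Introduction}

Hilbert's Tenth Problem (HTP) asked for a procedure deciding whether a polynomial equation is solvable in $\Z$. Davis, Putnam, Robinson and Matiyasevich proved that there is none (see \cite{Da}). Their answer is usually carried to other rings by means of the following notion.

\begin{definition}
A subset of $R^k$ is \emph{Diophantine} over a ring $R$ if it is a projection of the set of solutions in $R$ of a finite system of polynomial equations over $R$.
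\end{definition}

The fraction fields in this paper are not algebraically closed, so a system can always be merged into one equation. If $\Z$ is Diophantine over $R$, then every equation over $\Z$ translates effectively into one over $R$, and HTP is unsolvable over $R$.

Using Pell equations, Denef \cite{De} and Denef and Lipshitz \cite{DL} defined $\Z$ in the rings of integers of totally real number fields and of their extensions of degree 2. Denef also introduced elliptic curves into the subject, and with them reached some totally real fields of infinite degree. For number fields the elliptic curve method was developed by Poonen \cite{Po1} and by Cornelissen, Pheidas and Zahidi \cite{CPZ}.

The theorem that concerns us is due to Shlapentokh \cite{Sh}. Her proof first forces the divisor of an unknown $x$ to come from a fixed number field. It then bounds the conjugates of $x$ by means of quadratic forms, and plays these bounds against a congruence. Mazur, Rubin and Shlapentokh \cite{MRS} extended the theorem to abelian varieties. They work with conormal bundles of N\'eron models, and they express real inequalities through the Hasse--Minkowski theorem. For extensions of number fields, Poonen \cite{Po2} found a much shorter argument. It requires the modulus of the congruence to be divisible by $(x-1)\cdots(x-n)$, where $n$ grows with the degree of the field, so it does not reach infinite extensions.

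Our proof rests on an observation in which no degree appears. If $x$ and $y$ are totally real algebraic integers, and both $x^2+2$ and $y^2+2$ divide $x-y$, then
\[
\frac{(x-y)^2}{(x^2+2)(y^2+2)}
\]
is an algebraic integer with all conjugates in $[0,1)$, and hence $x=y$. Thus we never have to bound $x$, define an inequality, or descend a divisor. The only local facts needed about the curve are that its $\pp$-adic points form a profinite group and that multiplication by $n$ has derivative $n$ at the origin.

The outline is Poonen's \cite{Po2}. From him we take the set of ratios approximating $\Z$, and the use of one ratio as a modulus and another as a residue. Our contribution is the observation above, its variants in Sections \ref{sec:two} and \ref{sec:big}, and a single equation replacing the coding of ideals. As in \cite{Sh} and \cite{MRS}, the last step, from a totally real number field to $\Z$, is quoted from the classical literature. The proof of the Main Theorem is complete at the end of Section \ref{sec:real}.

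\section{Preliminaries and the Statement of the Main Theorem}

\begin{notationassumption}\label{not:main}
The following conventions hold throughout.
\begin{itemize}
\item Global fields are subfields of $\Qbar$, and $O_M$ is the ring of integers of $M$.
\item $L$ is a totally real field, of finite or infinite degree, and $U$ is a finite extension of $L$.
\item $E$ is an elliptic curve over $U$, given by a Weierstrass equation in $X$ and $Y$, such that $E(U)$ is finitely generated and of positive rank.
\item $F\subseteq U$ is a number field containing the coefficients of the equation and the coordinates of a finite set of generators. Thus $E(U)=E(F)$. We put $K=F\cap L$.
\item For a set $\calW$ of primes of a number field $k$, the ring $O_{k,\calW}$ consists of the elements integral outside $\calW$. Its integral closure in an extension of $k$ is called \emph{small} if $\calW$ is finite, and \emph{big} otherwise.
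\end{itemize}
\end{notationassumption}

We will often use the fact that an algebraic integer whose conjugates all have absolute value less than $1$ is zero, as one sees by taking the norm.

\begin{proposition}[Denef \cite{De}]\label{prop:denef}
If $k$ is a totally real number field, then $\Z$ is Diophantine over $O_k$.
\end{proposition}

The next lemma is standard. Its treatment of inequations goes back to \cite{DL}.

\begin{lemma}\label{le:code}
Let $R\subset\Qbar$ be an integrally closed ring in which two distinct rational primes $\ell_1,\ell_2$ are not invertible, for example a ring of integers. Let $N$ be a finite extension of its fraction field $M$. In a Diophantine definition over $R$ one may use equations and inequations over $N$, with variables ranging over $N$ or over the integral closure of $R$ in $N$.
\end{lemma}

\begin{proof}
An element $a\in R$ is nonzero if and only if $(\ell_1u-1)(\ell_2u-1)=aw$ for some $u,w\in R$. Indeed, the left side never vanishes. Conversely, a nonzero $a$ divides a positive integer, and modulo that integer the left side has a root $u\in\Z$ by the Chinese Remainder Theorem. So elements of $M$ can be written as fractions, and elements of $N$ by their coordinates in a basis over $M$. An element of $N$ is nonzero when it has an inverse. It is integral over $R$ exactly when it satisfies a monic equation of degree $[N:M]$ over $R$.
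\end{proof}

Accordingly we will speak of subsets of $N$ that are Diophantine over $R$. We can now state the results. The first is Main Theorem A of \cite{Sh}.

\subsection*{Main Theorem}
\emph{Let $L$ be a totally real algebraic extension of $\Q$, possibly infinite. Suppose that over some finite extension $U$ of $L$ there is an elliptic curve $E$ with $E(U)$ finitely generated and of positive rank. Then $\Z$ is Diophantine over $O_L$, and HTP is unsolvable over $O_L$.} (See Section \ref{sec:real}.)

\subsection*{Theorem B}
\emph{Under the same hypotheses, let $G$ be an extension of degree $2$ of $L$ which is not totally real. Then $\Z$ is Diophantine over $O_G$.} (See Section \ref{sec:two}.)

\subsection*{Theorem C}
\emph{Assume in addition that $L$ is normal over a number field, and that for some prime $p$ the numbers $\ord_p[M:\Q]$ are bounded as $M$ runs over the number fields in $L$. Let $G$ be $L$ or a field as in Theorem B.}
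\begin{enumerate}
\item \emph{$\Z$ is Diophantine over every small subring of $G$.}
\item \emph{For each $\varepsilon>0$ there are a number field $k\subseteq L$ and a set $\calW$ of its primes, of natural density greater than $1-1/[L:\Q]-\varepsilon$, such that $\Z$ is Diophantine over the integral closure of $O_{k,\calW}$ in $G$. Here $1/\infty=0$.}
\end{enumerate}
(See Section \ref{sec:big}.)

\begin{remark}
Theorems B and C give the companion Main Theorems B--E of \cite{Sh}, without several of their side conditions, subject to two provisos. First, we do not treat totally real extensions of degree 2. The wording of the statements in \cite{Sh} allows them, but the standing assumptions of its Sections 7 and 8 exclude them. Second, our densities tend to $1$ only when $L$ has infinite degree, and we get no big ring when $L=\Q$. The argument in \cite{Sh} has the same limitation; for totally real number fields see the recent preprint \cite{BB}, which we do not use. Main Theorem F of \cite{Sh} is an independent result, transferred directly from \cite{PS} without bound equations, and we do not reprove it.
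\end{remark}

\section{Divisibility in Place of Bounds}

\begin{notation}
For $a,b\in\Qbar$ we write $a\preceq b$ if $v(b)\ge v(a)$ for every non-archimedean valuation $v$ of $\Qbar$ with $v(a)>0$. This says that the numerator ideal of $a$ divides that of $b$. The following properties are immediate.
\begin{itemize}
\item The relation is transitive and is preserved by automorphisms of $\Qbar$.
\item If $a\preceq b$ and $a\preceq c$, then $a\preceq b\pm c$.
\item On algebraic integers it is ordinary divisibility.
\item If $a\ne0$, then $a\preceq m$ for some positive integer $m$.
\end{itemize}
\end{notation}

\begin{lemma}\label{le:equation}
Let $a,b$ lie in a field $N\subseteq\Qbar$. Then $a\preceq b$ if and only if $b(1+au)=aw$ for some $u,w\in O_N$.
\end{lemma}

\begin{proof}
If $a=0$, both conditions say that $b=0$, so let $a\neq0$. If the equation holds and $v(a)>0$, then $v(1+au)=0$, and so $v(b)\ge v(a)$. Conversely, $a\preceq b$ means that, in the number field $\Q(a,b)$, the numerator ideal of $a$ is prime to the denominator ideal of $b/a$. The latter therefore contains an element $1+au$ with $u$ integral. Take $w=(1+au)b/a$.
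\end{proof}

\begin{proposition}\label{prop:descent}
Let $x$ be a totally real algebraic integer, and let $s,t\in\Qbar$. If
\begin{equation}\label{eq:key}
x^2+2\ \preceq\ s\ \preceq\ x-t,
\end{equation}
then $x\in\Q(s,t)$.
\end{proposition}

\begin{proof}
Let $y$ be a conjugate of $x$ over $\Q(s,t)$. Then $y$ also satisfies \eqref{eq:key}, so $s\preceq x-y$. Hence both $x^2+2$ and $y^2+2$ divide $x-y$, and
\[
\rho=\frac{(x-y)^2}{(x^2+2)(y^2+2)}
\]
is an algebraic integer. For real $\xi,\eta$ we have
\begin{equation}\label{eq:ineq}
0\le(\xi-\eta)^2\le 2\xi^2+2\eta^2<(\xi^2+2)(\eta^2+2).
\end{equation}
Since $x$ and $y$ are totally real, all conjugates of $\rho$ lie in $[0,1)$. Thus $\rho=0$ and $y=x$.
\end{proof}

\section{Approximating Integers on the Elliptic Curve}

This section follows \cite[Section 4]{Po2}. We say that a set $A\subset\Qbar\setminus\{0\}$ \emph{approximates $\Z$} if for all integers $n$ and $m\ge1$ there is $t\in A$ with $m\preceq n-t$. It is enough to check this for $n>0$, since $n$ matters only modulo $m$.

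\begin{lemma}\label{le:st}
If $A$ approximates $\Z$, then for all integers $n$ and $h\ge1$ there are $s,t\in A$ with $h\preceq s\preceq n-t$.
\end{lemma}

\begin{proof}
Choose $s\in A$ with $h\preceq s$, then a positive integer $m$ with $s\preceq m$, and then $t\in A$ with $m\preceq n-t$.
\end{proof}

\begin{lemma}\label{le:D}
Put $z=X/Y$. Let $D$ be the set of ratios $z(Q_1)/z(Q_2)$, where $Q_1,Q_2\in E(U)$ are affine points with nonzero coordinates. Then $D\subset F$, and $D$ approximates $\Z$.
\end{lemma}

\begin{proof}
The inclusion holds because $E(U)=E(F)$. Let $m,n\geq1$, let $P\in E(F)$ have infinite order, and put $P_j=[j!]P$. Only finitely many points have a zero coordinate, so for large $j$ we have
\[
t_j=z([n]P_j)/z(P_j)\in D.
\]
For each prime $\pp$ of $F$ the group $E(F_\pp)$ is profinite \cite[VII.6]{Si}, so $P_j$ tends to the origin in it. The function $z$ is a local parameter at the origin, and $z\circ[n]=nz+O(z^2)$ there \cite[IV.1--2]{Si}. Hence $t_j\to n$ in $F_\pp$. Applying this to the finitely many $\pp$ dividing $m$, we get $m\preceq n-t_j$ for large $j$.
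\end{proof}

\section{A Diophantine Definition of $\Z$ in the Totally Real Case}\label{sec:real}

\begin{proposition}\label{prop:S}
Let $S$ be the set of $x\in O_L$ for which the equations
\begin{align}
s\bigl(1+(x^2+2)u_1\bigr)&=(x^2+2)w_1,\\
(x-t)(1+su_2)&=sw_2
\end{align}
have a solution with $s,t\in D$ and $u_1,u_2,w_1,w_2\in O_U$. Then $S$ is Diophantine over $O_L$, and $\Z\subseteq S\subseteq O_K$.
\end{proposition}

\begin{proof}
The sets $D$ and $S$ are Diophantine by Lemma \ref{le:code}. By Lemma \ref{le:equation}, the equations express \eqref{eq:key}. Since $D$ approximates $\Z$, Lemma \ref{le:st} gives $\Z\subseteq S$. Since $D\subset F$, Proposition \ref{prop:descent} gives $S\subseteq O_L\cap F=O_K$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\omega_1,\dots,\omega_n$ be a $\Z$-basis of $O_K$. Then $O_K=S\omega_1+\dots+S\omega_n$ is Diophantine over $O_L$. By Proposition \ref{prop:denef}, $\Z$ is Diophantine over $O_K$, and hence over $O_L$. The unsolvability of HTP follows.
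\end{proof}

\section{A Diophantine Definition of $\Z$ in Extensions of Degree 2}\label{sec:two}

The curve may gain rank over $UG$, so we first descend from $G$ to $L$. As in \cite{DL} and \cite{Sh}, we use a Pell equation which gains no rank in $G/L$. For a related use of units in CM fields see \cite{MRS2}.

\begin{notationassumption}\label{not:two}
We add the following to our conventions.
\begin{itemize}
\item $G=L(\sqrt a)$, with $a\in O_L$, is not totally real, and $x\mapsto x'$ is its nontrivial automorphism over $L$. An embedding $G\to\C$ either is real or turns this automorphism into complex conjugation.
\item $d=3$ if $a$ is totally negative, and $d=-a$ otherwise. Thus $ad$ is totally negative, $d$ has a positive conjugate, and $d$ is not a square in $\Q(d)$.
\item For a ring $A$ containing $d$, let $\calC(A)$ be the group of pairs $(\alpha,\beta)\in A^2$ with $\alpha^2-d\beta^2=1$. Pairs are multiplied like the formal expressions $\alpha+\beta\sqrt d$.
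\end{itemize}
\end{notationassumption}

Let $k$ be a totally real number field containing $d$. Then $\calC(O_k)$ has finite index in the group of units of relative norm $1$ in $k(\sqrt d)$, or in $O_k^\times$ if $\sqrt d\in k$. So Dirichlet's Unit Theorem gives
\begin{equation}\label{eq:rank}
\operatorname{rank}\calC(O_k)=\#\{\text{real places of $k$ at which $d>0$}\}-
\begin{cases}1&\text{if }\sqrt d\in k,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{le:pell}
Some set $D_1\subset L$ approximates $\Z$ and is Diophantine over $O_G$.
\end{lemma}

\begin{proof}
Let $\Gamma$ consist of the elements of $\calC(O_G)$ congruent to $(1,0)$ modulo $3$. Let $D_1$ be the set of ratios of their nonzero second coordinates. This set is Diophantine. For $(\alpha,\beta)\in\Gamma$ write
\[
(\alpha,\beta)(\alpha',\beta')^{-1}=(\alpha\alpha'-d\beta\beta',\ \alpha'\beta-\alpha\beta')=(\lambda,\mu\sqrt a),\qquad \lambda,\mu\in L.
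\]
Since $\lambda^2-ad\mu^2=1$, all conjugates of $\lambda$ lie in $[-1,1]$. The algebraic integer $(\lambda-1)/3$ is therefore zero, and then $\mu=0$. So $(\alpha,\beta)=(\alpha',\beta')$, which proves $D_1\subset L$.

Now let $m,n\ge1$. By \eqref{eq:rank}, $\calC(O_{\Q(d)})$ has an element of infinite order. Some positive power $(\alpha,\beta)$ of it is congruent to $(1,0)$ modulo $3m$. Put $(\alpha_n,\beta_n)=(\alpha,\beta)^n$. Then $\beta_n/\beta\in D_1$, and
\[
\beta_n/\beta=n\alpha^{n-1}+\tbinom n3\alpha^{n-3}d\beta^2+\cdots\equiv n\pmod m.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:S1}
Some set $S_1$ with $\Z\subseteq S_1\subseteq O_L$ is Diophantine over $O_G$.
\end{lemma}

\begin{proof}
For $x\in O_G$ put $y=x^2+1$ and $h=5y(y+1)$. Let $S_0$ be the set of $x$ such that $h\preceq s\preceq y-t$ for some $s,t\in D_1$. It is Diophantine, and it contains $\Z$ by Lemma \ref{le:st}.

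Let $x\in S_0$. Then $h\neq0$, because $s\ne0$. Since $s,t\in L$, the argument of Proposition \ref{prop:descent} shows that $\rho=(y-y')^2/(hh')$ is an algebraic integer. Embed $G$ in $\C$ in any way. If the embedding is real, then $y,y'\ge1$, so $(y-y')^2\le(yy')^2<hh'$. Otherwise, since $\max(|y|,|y+1|)\ge1/2$, we have
\[
|y-y'|=2|\im y|\le2\min(|y|,|y+1|)\le4|y(y+1)|<|h|=|h'|.
\]
Hence $\rho=0$ and $x^2\in L$. As $2x+1=(x+1)^2-x^2$, we may take $S_1=\{x\in S_0: x+1\in S_0\}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\theta_1,\dots,\theta_n$ be a basis of $F$ over $\Q$, and put
\[
T=\{(x_1\theta_1+\dots+x_n\theta_n)/x_0:\ x_0,\dots,x_n\in S_1,\ x_0\ne0\}.
\]
This subset of $UG$ is Diophantine over $O_G$, and $F\subseteq T\subseteq U$. The affine points of $E$ with coordinates in $T$ are therefore exactly those of $E(U)=E(F)$. So $D$ is Diophantine over $O_G$. Hence so is the set $S$ of $x\in S_1$ satisfying \eqref{eq:key} for some $s,t\in D$. We have $\Z\subseteq S\subseteq O_K$ as in Proposition \ref{prop:S}, and we conclude as for the Main Theorem.
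\end{proof}

\section{Diophantine Definitions of $\Z$ over Small and Big Rings}\label{sec:big}

Two devices in this section come from \cite{Sh}: a polynomial without roots at the inverted primes, and a second norm equation. Using the cyclotomic $\Z_p$-extension and Hensel's Lemma, we avoid having to define integrality in an infinite extension.

\begin{notationassumption}
Let $L$, $G$ and $p$ be as in Theorem C, with $L$ normal over the number field $K_0$.
\begin{itemize}
\item $H=L$ if $G=L$. Otherwise we keep \ref{not:two} and put $H=G(\sqrt d)$.
\item $e\ge1$ is such that $p^e$ divides no local degree over $\Q$ of a number field in $H$. Such an $e$ exists because each of these local degrees divides $4\,[M:K_0]\cdot[K_0:\Q]!$ for some finite Galois extension $M/K_0$ inside $L$.
\item $B_r$ is the layer of degree $p^r$ in the cyclotomic $\Z_p$-extension of $\Q$. It is cyclic and totally real.
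\item For $r\ge e$, let $\calP_r$ be the set of rational primes whose local degree in $B_r$ is divisible by $p^e$. Its complement has density $p^{e-1-r}$. These sets increase with $r$. They exhaust the primes, since every decomposition group in the cyclotomic $\Z_p$-extension is open.
\item We fix $r\geq e$ and write $B=B_r$ and $\calP=\calP_r$. The relation $\preceq_\calP$ is defined like $\preceq$, but using only the valuations not above $\calP$.
\item $f$ is the minimal polynomial of a totally negative integral generator of $B$.
\item $R$ is an integrally closed ring with $O_G\subseteq R\subseteq O_G[1/\ell:\ell\in\calP]$. Lemma \ref{le:code} applies to it.
\end{itemize}
\end{notationassumption}

\begin{lemma}\label{le:bigdescent}
Every sufficiently large prime $c\notin\calP$ has the following property. Let $x\in R$ and $s,t\in\Qbar$ satisfy
\begin{equation}\label{eq:bigkey}
cf(x^2)\ \preceq_\calP\ s\ \preceq_\calP\ x^2-t,
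\end{equation}
and let $\sigma$ be an automorphism of $\Qbar$ fixing $s$ and $t$. If $x\in L$, or if $G\neq L$ and $\sigma x=x'$, then $\sigma$ fixes $x^2$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a positive integer in the ideal of $\Z[X]$ generated by $f$ and its derivative $\partial f$. Put $y_1=x^2$ and $y_2=\sigma y_1$. For every absolute value above $\calP$ we claim that
\begin{equation}\label{eq:hensel}
|f(y_i)|\ge|\Delta|^2\max(1,|y_i|)^2 .
\end{equation}
This is clear if $|y_i|>1$, since $f$ is monic of degree at least $2$. If $|y_i|\le1$ and $|f(y_i)|<|\Delta|^2$, then $|\partial f(y_i)|\ge|\Delta|$. Hensel's Lemma then gives a root of $f$ in the completion of $\Q(y_i)$, contrary to the choice of $e$ and $\calP$.

It follows that
\[
\rho=\frac{\Delta^4(y_1-y_2)^2}{c^2f(y_1)f(y_2)}
\]
is an algebraic integer. Above $\calP$ this is a consequence of \eqref{eq:hensel}, and elsewhere of $cf(y_i)\preceq_\calP s\preceq_\calP y_1-y_2$.

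Under any complex embedding, $y_1$ and $y_2$ are either both nonnegative reals or complex conjugates. The roots of $f$ are negative and simple. So $(\xi^2+2)/f(\xi)$ is bounded for $\xi\ge0$, and partial fractions show that $|\im\xi|/|f(\xi)|$ is bounded for non-real $\xi$. Together with \eqref{eq:ineq}, this bounds all conjugates of $c^2\rho$ in terms of $f$ and $\Delta$ alone. For large $c$ we get $\rho=0$.
\end{proof}

Fix such a prime $c\ge5$.

\begin{lemma}\label{le:bigpell}
If $G\ne L$, some set $D_1\subset LB$ approximates $\Z$ and is Diophantine over $R$.
\end{lemma}

\begin{proof}
View $\Gal(HB/H)$ as a subgroup of the cyclic $p$-group $\Gal(B/\Q)$. By the choice of $e$ and $\calP$, each valuation above $\calP$ has a nontrivial decomposition group in $\Gal(HB/H)$. So an element $g\in\Gal(HB/H)$ of order $p$ fixes all these valuations. Extend $x\mapsto x'$ to $GB$ by letting it fix the totally real field $LB$. It commutes with $g$.

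Let $\tilde R$ be the integral closure of $R$ in $GB$. Let $\Gamma$ be the set of $\gamma\in\calC(\tilde R)$ with
\[
\gamma\equiv(1,0)\pmod c,\qquad \gamma\cdot g\gamma\cdots g^{p-1}\gamma=(1,0).
\]
It is Diophantine because $g$ is $G$-linear. Form $D_1$ from $\Gamma$, and $\lambda,\mu\in LB$ from $(\alpha,\beta)\in\Gamma$, as in Lemma \ref{le:pell}. The four numbers $\alpha\pm\beta\sqrt d$ and $\alpha'\pm\beta'\sqrt d$ have norm $1$ under $\langle g\rangle$, so they are units above $\calP$. Hence
\[
2\lambda=(\alpha+\beta\sqrt d)(\alpha'-\beta'\sqrt d)+(\alpha-\beta\sqrt d)(\alpha'+\beta'\sqrt d)
\]
is integral above $\calP$. By the congruence, $2(\lambda-1)/c$ is then an algebraic integer. Its conjugates have absolute value at most $4/c<1$, so $\lambda=1$ and $\mu=0$. Thus $D_1\subset LB$.

Let $k=B(d)$, and let $k_0$ be the subfield fixed by $g$, so that $[k:k_0]=p$. Since $g$ fixes $\sqrt d$, formula \eqref{eq:rank} shows that $\calC(O_k)$ has larger rank than $\calC(O_{k_0})$. The norm map between them therefore kills an element of infinite order. Its powers show that $D_1$ approximates $\Z$, by the computation in Lemma \ref{le:pell} with $cm$ in place of $3m$.
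\end{proof}

\begin{proposition}\label{prop:bigK}
$R\cap K$ is Diophantine over $R$.
\end{proposition}

\begin{proof}
Let $A$ be a set which approximates $\Z$, lies in a finite extension $N$ of $G$, and is Diophantine over $R$. Let $S_0(A)$ be the set of $x\in R$ for which
\[
s\bigl(1+cf(x^2)u_1\bigr)=cf(x^2)w_1,\qquad (x^2-t)(1+su_2)=sw_2
\]
hold with $s,t\in A$ and with $u_i,w_i\in N$ integral over $R$. These equations imply \eqref{eq:bigkey}. The set $S(A)=\{x\in S_0(A):x+1\in S_0(A)\}$ is Diophantine, and it contains $\Z$ by Lemmas \ref{le:equation} and \ref{le:st}.

Put $S_1=R$ if $G=L$, and $S_1=S(D_1)$ otherwise. Then $\Z\subseteq S_1\subseteq L$; in the second case, apply Lemma \ref{le:bigdescent} to a $\sigma$ which fixes $LB$ and moves $\sqrt a$. As in the proof of Theorem B, it follows that $D$ is Diophantine over $R$. By Lemma \ref{le:bigdescent} again, $S=S_1\cap S(D)$ lies between $\Z$ and $K$. So $K$ consists of the quotients $(\sum x_i\omega_i)/x_0$ with all $x_i\in S$ and $x_0\ne0$, where $(\omega_i)$ is a basis of $K$ over $\Q$.
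\end{proof}

What remains takes place in a number field, and we quote the same two results as \cite{Sh}.

\begin{proposition}[{\cite[Chapter 4 and Corollary 7.6.1]{Book}, as quoted in \cite[Sections 2 and 6]{Sh}}]\label{prop:nf}
Let $k$ be a totally real number field with Galois closure $\tilde k$.
\begin{enumerate}
\item If $\calW$ is finite, then $O_k$ is Diophantine over $O_{k,\calW}$.
\item Let $N/\Q$ be cyclic of prime degree $q>[\tilde k:\Q]$, and let $\calV$ be a set of primes of $k$ inert in $Nk$. Then there is $\calW\supseteq\calV$, with $\calW\setminus\calV$ finite, such that $O_{k,\calW}\cap\Q$ is Diophantine over $O_{k,\calW}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem C]
(1) A small subring $R$ of $G$ satisfies our assumptions once $r$ is large, and $R\cap K$ is a small subring of $K$. Apply Propositions \ref{prop:bigK}, \ref{prop:nf}(1) and \ref{prop:denef}.

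(2) Enlarge $F$ so that $n=[K:\Q]$ satisfies $1/n<1/[L:\Q]+\varepsilon/2$. Choose $r$, and choose $N$ and $q$ as in Proposition \ref{prop:nf}(2) for $k=K$, so that $n(p^{e-1-r}+1/q)<\varepsilon/2$. For each $\ell\in\calP_r$ inert in $N$, put into $\calV$ all the primes of $K$ above $\ell$ except one of largest degree. These primes are inert in $NK$, because $q>n$.

For unramified $\ell$, the omitted prime has degree one only if $\ell$ splits completely in $K$, and such $\ell$ have density at most $1/n$. By the Chebotarev Density Theorem, $\calV$ therefore has a natural density, which is at least
\[
1-n(p^{e-1-r}+1/q)-1/n>1-1/[L:\Q]-\varepsilon.
\]
Let $\calW$ be given by Proposition \ref{prop:nf}(2). Almost every rational prime has a factor outside $\calW$, so $O_{K,\calW}\cap\Q$ is small. Hence $\Z$ is Diophantine over $O_{K,\calW}$. Finally, $\calW$ lies above $\calP_{r'}$ for some $r'\geq r$. By Proposition \ref{prop:bigK}, $O_{K,\calW}$ is then Diophantine over its integral closure in $G$.
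\end{proof}

\end{document}
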